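\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sg}{\bm\sigma}
\newcommand{\ta}{\bm\tau}
\newcommand{\st}{\bm\sigma\!\cdot\!\bm\tau}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Radiative-Recoil Corrections to Neutron $\beta$-Decay\\ and the Unitarity of the CKM Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the complete long-distance correction of order $\alpha/M$ to the neutron lifetime, where $M$ is the nucleon mass. To all orders in $\alpha$, recoil multiplies the static rate by $1-3(m_n-m_p)/2M$ and adds four correlation functions which vanish at tree level. We obtain these at order $\alpha$ in closed form, with real photons, magnetic moments and the full electron mass dependence. The radiative-recoil correction becomes $-3.3(1.2)\times10^{-5}$, where the error is an estimate of uncalculated terms. It replaces the value $-7.8\times10^{-5}$ in the present master formula for $|V_{ud}|$.
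\end{abstract}

\section{Quark Mixing and the Neutron Lifetime}

Neutron decay tests the relation $|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2=1$ without input from nuclear structure. It needs the lifetime $\tau_n$, the ratio $\lambda=g_A/g_V$ (here taken positive) and a master formula. At the Heidelberg workshop \cite{HD} the formula read $|V_{ud}|^2\tau_n(1+3\lambda^2)=4908(4)$\,s. Its present form is \cite{VCHP}
\begin{equation}
|V_{ud}|^2\,\tau_n\,(1+3\lambda^2)\,(1+\Delta_R)\,
(1+\delta_{\rm static}+\delta_{\rm rec}+\delta_{\rm rr})=5263.284(17)\,{\rm s}.
\label{master}
\end{equation}
The short-distance correction is $\Delta_R=45.37(27)\times10^{-3}$, in the $\overline{\rm MS}$ scheme at the scale $\Delta=m_n-m_p$ \cite{Seng,CDMT,VCHP}. The long-distance correction for infinitely heavy nucleons has recently been completed at two loops \cite{CHPV,CM}, with the result $\delta_{\rm static}=29.199(1)\times10^{-3}$ \cite{CHPV}. Tree-level recoil, including the pion pole, gives $\delta_{\rm rec}=-2.063\times10^{-3}$ \cite{VCHP}.

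The least well known long-distance term is now the radiative-recoil correction $\delta_{\rm rr}$. Following Wilkinson \cite{Wilk}, Ref.~\cite{VCHP} keeps only its Coulomb-enhanced part and obtains $-7.8\times10^{-5}$. Ref.~\cite{CDMT} assigns an uncertainty of $5\times10^{-5}$ to terms of this order, fifty times that of $\delta_{\rm static}$.

Several other pieces have been studied. The numerical ``model independent'' corrections of Ref.~\cite{Toth} retain recoil, and terms of order $\alpha/M$ were obtained in a hadronic model in Ref.~\cite{Ivanov}. Gorchtein \cite{Gor} derived the energy dependence of the forward $\gamma W$ box for Fermi transitions. Cao and Zhou \cite{CZ} evaluated the virtual Born boxes away from the forward limit and inferred a shift of $-1.2\times10^{-4}$ in $|V_{ud}|$, but they dropped the infrared poles and did not add real photons. The magnetic terms are noted, and left out, in Ref.~\cite{Tomalak}. We know of no complete calculation for the lifetime.

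We supply it here. The all-order formula is Eq.~(\ref{rate}), its ingredients at order $\alpha$ are Eqs.~(\ref{FW}), (\ref{FK}) and (\ref{FM}), and the numerical result is Eq.~(\ref{drr}). Two tools come from heavy quark physics: the reduction of derivative currents by the equations of motion \cite{FNL}, and the representation of $1/M$ effects by field insertions on a Wilson line \cite{EF}. For a massless light fermion, related correlation functions occur in QCD sum rules \cite{NB}.

\section{Neutron $\beta$-Decay at First Order in the Recoil}

\subsection{The Effective Theory}

We use the low-energy theory of Refs.~\cite{Ando,pion}, with nonrelativistic proton and neutron fields $h$ and $n$, and an electron field $\psi$ of mass $m$ and charge $-e$. At order $1/M$, with $M=(m_n+m_p)/2$, the nucleons have kinetic energies and magnetic energies $-e\mu_{p,n}\,\sg\cdot\bm B/2M$. The weak Hamiltonian density is $\sqrt2\,G\,h^\dagger\psi_L^\dagger K\,n\,\nu_L+{\rm h.c.}$, with $G=G_FV_{ud}\,g_V$ and
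\begin{equation}
K=K_0+\frac1{2M}\Big[(\ta-\lambda\sg)\cdot(\bm P+\bm P')+i\mu_V\,\ta\cdot\sg\times(\bm P'-\bm P)\Big],
\qquad K_0=1-\lambda\,\st .
\label{K}
\end{equation}
The Pauli matrices $\sg$ and $\ta$ act on the nucleon and the lepton spinors. $\bm P$ is the neutron momentum, $\bm P'$ is the gauge-covariant proton momentum, and $\mu_{V,S}=\mu_p\mp\mu_n$. Further local operators, with coefficients of order $\alpha$, are discussed in Sect.~\ref{sec:rate}.

The antineutrino recoils against a neutral system $X$, made of the proton, the electron and any photons. We write its invariant mass as $\sqrt s=m_p+\omega$ and put $x=\Delta-\omega$.

For a static proton, $X$ is described by the electron propagator along a Wilson line $W$ of Euclidean duration $T$:
\begin{equation}
\langle\psi(T)\,W\,\psi^\dagger(0)\rangle=a(T)+b(T)\gamma^0
=\frac1{4\pi^2}\int d\omega\,e^{-\omega T}\big[r(\omega)+r_m(\omega)\gamma^0\big].
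\label{static}
\end{equation}
At tree level $r=p\omega$ and $r_m=pm$, where $p=\sqrt{\omega^2-m^2}$. We also need $R(\omega)=\int_{-\infty}^\omega dE\,r(E)$.

\subsection{Kinematics}

The squared amplitude, summed over $X$, is Lorentz invariant, and we evaluate it in the rest frame of $X$. There the antineutrino has direction $\hat{\bm q}$ and energy $E^*=(m_n^2-s)/2\sqrt s\approx x(1+x/2M)$, and the neutron has momentum $\bm P\approx x\hat{\bm q}$. In the neutron frame the antineutrino energy is $E_\nu=E^*\sqrt s/m_n$. The phase space factor is therefore
\[
E^*E_\nu\,dE_\nu=\frac{s}{m_n^2}E^{*2}d\omega\approx x^2\Big(1-\frac xM\Big)d\omega ,
\]
and the rate is
\begin{equation}
\Gamma=\frac{G^2}{2\pi^3}\int^{\Delta}d\omega\,x^2\Big(1-\frac xM\Big)\,w(\omega),
\qquad
w=\big\langle K^\dagger{\cal R}K\,(1-\ta\cdot\hat{\bm q})\big\rangle .
\label{kin}
\end{equation}
Here ${\cal R}/4\pi^2$ is the spectral density of the operator $h\psi_L$ at zero total momentum. The bracket is the normalized trace over both spins, averaged over $\hat{\bm q}$. We shall use $\langle\st\rangle=0$, $\langle(\st)^2\rangle=3$ and $\langle(\st)^3\rangle=-6$. In the static limit ${\cal R}=r$ and $w=(1+3\lambda^2)\,r$.

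\subsection{The Weak Current}
\label{sec:cur}

At zero total momentum $\bm P'$ may be replaced by $-\bm\Pi$, where $\bm\Pi$ is the covariant momentum of the electron. The equations of motion give
\[
i\partial_t(h\psi_L)=-h\,\ta\cdot\bm\Pi\,\psi_L+\bar m\,h\psi_R ,
\]
with $\bar m$ the running mass. By rotational symmetry, the spectral density of $h\,\Pi^k\psi_L$ with $(h\psi_L)^\dagger$ is proportional to $\tau^k$. The equation of motion fixes it, in the normalization of ${\cal R}$, to be $-\tau^k(\omega r-\bar m r_m)/3$.

The terms in $\bm P'$ and in $\bm P$ lead to the same matrix,
\[
\tau^k\big(\tau^k-\lambda\sigma^k+i\mu_V\epsilon_{ijk}\tau^i\sigma^j\big)
=\big(\tau^k-\lambda\sigma^k-i\mu_V\epsilon_{ijk}\tau^i\sigma^j\big)\tau^k
=3-(\lambda+2\mu_V)\,\st .
\]
Its trace with $K_0$ is $3c_W$, where $c_W=1+\lambda^2+2\lambda\mu_V$. Hence
\[
\delta w=\frac{c_W}{M}\,(\omega r-\bar m r_m-xr).
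\]
Since $\int d\omega\,x^3r=3\int d\omega\,x^2R$, the last bracket may be replaced in the total rate by
\begin{equation}
F_W=\omega r-\bar m r_m-3R .
\label{defW}
\end{equation}
At tree level $F_W=p^3-p^3=0$. For the term in $\lambda\mu_V$ this is Weinberg's interference theorem \cite{Wein}.

\subsection{The Kinetic Energy of the Proton}

At finite $M$, the Euclidean proton propagator is the average of $W$ over Brownian paths. We split a path into the straight line from the origin to $(\bm z,T)$ and a fluctuation $\bm\xi(u)$ which vanishes at $u=0$ and $u=T$. At zero total momentum $\bm z$ is integrated freely. The two parts are independent Gaussian variables, with
\[
\overline{z^iz^j}=\delta^{ij}\frac TM,\qquad
\overline{\xi^i(u)\xi^j(u')}=\delta^{ij}\frac{g(u,u')}M,\qquad
g(u,u')=\frac{u_<(T-u_>)}{T}.
\]
Their effects add at first order in $1/M$.

The propagator along a tilted straight line follows from Eq.~(\ref{static}) by Euclidean rotation. The part of its left-handed block which is even in $\bm z$ is $T a(\varrho)/\varrho$, with $\varrho^2=T^2+\bm z^2$. Its average over $\bm z$ changes $a$ by
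\[
\frac{T}{2M}\nabla_z^2\,\frac{Ta(\varrho)}{\varrho}\Big|_{\bm z=0}=\frac3{2M}\Big(a'-\frac aT\Big).
\]
In the spectral representation $a'$ corresponds to $-\omega r$, and $a/T$ to $R$.

By Stokes' theorem the fluctuation multiplies $W$ by
\[
\exp\Big[e\!\int\! du\,\big(\bm E\cdot\bm\xi+\tfrac12\xi^i\xi^j\partial_iE_j\big)
+\frac{ie}2\!\int\!\bm B\cdot\bm\xi\times d\bm\xi+O(\xi^3)\Big].
\]
The magnetic term has zero mean. Altogether,
\begin{equation}
\delta{\cal R}=-\frac3{2M}(\omega r+R)+\frac{F_K}M ,
\label{dkin}
\end{equation}
where $F_K$ is defined by
\begin{equation}
\int\!\frac{d\omega}{4\pi^2}\,e^{-\omega T}F_K=\frac12\Big\langle\psi_L(T)\,W
\Big[e^2\!\!\iint\! du\,du'\,g(u,u')\,\bm E(u)\!\cdot\!\bm E(u')
+e\!\int\! du\,g(u,u)\,\nabla\!\cdot\!\bm E(u)\Big]\psi_L^\dagger(0)\Big\rangle .
\label{defK}
\end{equation}

\subsection{The Magnetic Moments}

An insertion of $B^j$ at the position of the nucleon gives $\tau^j$ times a scalar function, again by rotational symmetry. The proton moment acts after the weak vertex and the neutron moment before it. This defines two functions $F_p$ and $F_n$ through
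\[
M\,\delta w=\mu_pF_p\,\langle K_0\,\st\,K_0\rangle+\mu_nF_n\,\langle K_0\tau^jK_0\sigma^j\rangle .
\]
The two traces are $-6\lambda(1+\lambda)$ and $-6\lambda(1-\lambda)$.

\subsection{The Total Rate}
\label{sec:rate}

The factor $-x/M$ in Eq.~(\ref{kin}) combines with the first term of Eq.~(\ref{dkin}):
\[
\int d\omega\,x^2\big(xr+\tfrac32\omega r+\tfrac32R\big)
=\int d\omega\,x^2r\,\big(x+\tfrac32\omega+\tfrac12x\big)=\tfrac32\Delta\int d\omega\,x^2r .
\]
We have not expanded in $\alpha$ so far. \textbf{To all orders in $\alpha$ and to first order in $1/M$, the rate is}
\begin{align}
\Gamma=\Gamma_{\rm static}\Big(1-\frac{3\Delta}{2M}\Big)
+\frac{G^2}{2\pi^3M}\int^\Delta\! d\omega\,x^2\Big[&\,c_WF_W+(1+3\lambda^2)F_K\nonumber\\
&-6\lambda(1+\lambda)\mu_pF_p-6\lambda(1-\lambda)\mu_nF_n\Big]+\Gamma_{\rm contact}.
\label{rate}
\end{align}
All four functions $F$ vanish at $\alpha=0$.

The last term comes from weak operators with one extra derivative or one factor $m$, whose coefficients are of order $\alpha$ and depend on hadron structure. By the argument of Sect.~\ref{sec:cur}, they contribute to $w$ only multiples of $\omega r$, $xr$ and $mr_m$. At lowest order these are combinations of
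\begin{equation}
p\omega^2,\qquad p\omega\Delta,\qquad pm^2 .
\label{contact}
\end{equation}
They absorb the logarithmic divergences of the $F$, and any change of regulator. Power divergences only renormalize the masses, $g_V$ and $\lambda$, and we drop them.

Below, $\simeq$ means equality up to constant multiples of the terms (\ref{contact}). The boxed formulae then define our subtraction scheme, with subtraction scale $\Lambda$.

\section{The Corrections of Order $\alpha$}

We use the abbreviations
\begin{gather*}
y=\ln\frac{\omega+p}m,\qquad L=\ln\frac{2p}m,\qquad \ell=\ln\frac\Lambda m,\qquad
\Psi=\int_y^\infty\frac{v\,dv}{\sinh v},\\
D=\frac{2\pi^2}3-8y\ln(1-e^{-2y})+8\,{\rm Li}_2(e^{-2y}).
\end{gather*}
At threshold $\Psi=\pi^2/4$ and $D=2\pi^2$. Moreover $dD/dy=8L-8y\omega/p$. The symbols $p_E$ and $y_E$ denote $p$ and $y$ at energy $E$.

\subsection{The Function $F_W$}

Write $r=p\omega(1+\delta_0)$ and $r_m=pm(1+\delta_m)$. The first correction is that of the antineutrino spectrum, given by Sirlin \cite{Sirlin}. Adding the Coulomb term $\pi\alpha\omega/p$ and using the reflection formula of the dilogarithm, it reads
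\begin{equation}
\delta_0=\frac\alpha{2\pi}\Big[3\ln\frac\mu m+\frac{17}2+\frac\omega pD-8L
+\frac y2\Big(\frac{7\omega}p+\frac{3p}\omega\Big)\Big]
\label{d0}
\end{equation}
in the $\overline{\rm MS}$ scheme at scale $\mu$. The constant terms drop out of $F_W$.

For $\delta_m$ we need only the difference $\delta_0-\delta_m$, which is infrared finite. The real part of the one-loop vertex is a multiple of the unit matrix plus $-(\alpha/2\pi)(my/p)\gamma^0$ \cite{VCHP}. The first piece cancels in the difference, and the second gives $(\alpha/\pi)\,py/\omega$.

Now let a photon of energy $k$ be emitted, with $p_\perp$ the electron momentum transverse to it. The polarization sum replaces the tree-level weights $\omega$ and $m$ by
\[
e^2\Big[\frac{\omega p_\perp^2}{(p\cdot k)^2}+\frac k{p\cdot k}\Big]
\qquad\text{and}\qquad e^2\,\frac{mp_\perp^2}{(p\cdot k)^2}.
\]
Only $k/(p\cdot k)$ survives in the difference, and its angular average is $y_E/p_E$. Thus
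\begin{equation}
\delta_0-\delta_m=\frac\alpha\pi\Big[\frac{py}\omega+\frac1{p\omega}\int_m^\omega dE\,(\omega-E)\,y_E\Big]
=\frac{3\alpha}{4\pi}\Big[\Big(\frac\omega p+\frac p\omega\Big)y-1\Big].
\end{equation}

We insert this and the running mass $\bar m=m(1-3\alpha\ell/2\pi)$ into Eq.~(\ref{defW}). In units $m=1$,
\[
\frac{2\pi}\alpha F_W\simeq\omega p^2D-8p^3L+\omega\big(5p^2+\tfrac32\big)y+3p\ell
-3\int_1^\omega dE\,\Big[E^2D-8Ep_EL+\big(5E^2-\tfrac32\big)y_E\Big].
\]
Now integrate by parts. The explicit terms in $L$ leave only contact terms, and those in $y$ leave $\omega y$. For the terms in $D$ we use
\[
\int_0^y dy\,\omega^3\frac{dD}{dy}=8\Big(p+\frac{p^3}3\Big)L-8\Big(\omega+\frac{\omega^3}3\Big)y+8\Psi-2\pi^2+\frac83p .
\]
The result is
\begin{equation}
\boxed{F_W=\frac\alpha\pi\Big[4m^3\Psi-\tfrac12m^2\omega D+\big(\tfrac43p^3+4m^2p\big)L
-\big(\tfrac43\omega^3+\tfrac72m^2\omega\big)y+\tfrac32m^2p\,\ell\Big].}
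\label{FW}
\end{equation}

\subsection{The Function $F_K$}

In the first term of Eq.~(\ref{defK}) the fields are free at this order, and $\langle\bm E(u)\cdot\bm E(0)\rangle=3/(\pi^2u^4)$. For any function $f$,
\[
\iint du\,du'\,g(u,u')f(|u-u'|)=\frac1{3T}\int_0^Tdu\,(T-u)^3f(u).
\]
The first term is therefore $-(2\alpha/\pi)\,a(T)\ln(\Lambda T)/T$, up to a multiple of $a/T$. The latter corresponds to $R=p^3/3$ and is a contact term. Since $\int_0^\infty dk\,e^{-kT}\ln k=-(\ln T+\gamma_E)/T$, we get
\begin{equation}
F_K^{(1)}\simeq\frac{2\alpha}\pi\int_m^\omega dE\,Ep_E\ln\frac{\omega-E}\Lambda
\simeq\frac{2\alpha}{3\pi}\Big[p^3(2L-\ell)-\omega\big(\omega^2-\tfrac32m^2\big)y\Big].
\label{K1}
\end{equation}
The last step is an integration by parts, together with
\[
\int_m^\omega\frac{dE}{\omega-E}\Big(\frac1{p_E}-\frac1p\Big)=\frac1p\ln\frac{2(\omega+m)}m .
\]

In the second term of Eq.~(\ref{defK}), Gauss' law gives $\nabla\cdot\bm E=-e\psi^\dagger\psi$, the proton self-field being scaleless. The term is then a product of two free propagators,
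\[
-\frac{e^2}{2T}\int_0^Tdu\;u\,(T-u)\,\big[a(u)a(T-u)+b(u)b(T-u)\big].
\]
Introduce
\begin{equation}
J(\omega)=\int_m^{\Lambda/2}\frac{dE\,p_E}{E-\omega-i0}=\omega\ell+p\,(i\pi-y),
\label{J}
\end{equation}
with powers of $\Lambda$ omitted. The Laplace transforms of $4\pi^2u\,a(u)$ and $4\pi^2u\,b(u)$ are
\[
{\cal A}=(\omega J)'=\omega(2\ell-1)+\Big(p+\frac{\omega^2}p\Big)(i\pi-y),\qquad
{\cal B}=mJ'=m\Big[\ell-1+\frac\omega p(i\pi-y)\Big].
\]
The convolution becomes ${\cal A}^2+{\cal B}^2$, which has a pole at threshold. Its spectral density is
\[
\frac1\pi{\rm Im}({\cal A}^2+{\cal B}^2)=\pi^2m^3\delta(\omega-m)
+\frac\omega p\big[(8p^2+6m^2)\ell-4\omega^2\big]-2y\Big(4p^2+5m^2+\frac{2m^4}{p^2}\Big).
\]
The factor $1/T$ integrates this over $\omega$, and the prefactor is $-e^2/8\pi^2$. Hence
\begin{equation}
F_K^{(2)}\simeq-\frac\alpha{2\pi}\Big[\big(\tfrac83p^3+6m^2p\big)\ell-\big(\tfrac83\omega^3+2m^2\omega\big)y+4m^3\Psi\Big].
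\label{K2}
\end{equation}
The sum of Eqs.~(\ref{K1}) and (\ref{K2}) is
\begin{equation}
\boxed{F_K=\frac\alpha\pi\Big[\tfrac43p^3L+\big(\tfrac23\omega^3+2m^2\omega\big)y-2m^3\Psi-(2p^3+3m^2p)\,\ell\Big].}
\label{FK}
\end{equation}

\subsection{The Functions $F_p$ and $F_n$}

The left-handed block of the spin density matrix of an electron of energy $E$ is $(E-\ta\cdot\bm p)/2E$.

\emph{Virtual photons.} Exchange between the proton moment and the electron multiplies $K_0$ from the left by
\[
-\frac{e^2\mu_p}{2M}\int\frac{d^4l}{(2\pi)^4}\,
\frac{2\bm p\cdot\bm c+l^0\,\ta\cdot\bm c-i\,\ta\cdot(\bm c\times\bm l)}{N\,(l^0+i0)},
\]
where $\bm c=\sg\times\bm l$ and $N=(l^2+i0)(l^2-2p\cdot l+i0)$. The first term vanishes, because the integral of $\bm l$ is parallel to $\bm p$. The other two require
\[
i\!\int\!\frac{d^4l}{(2\pi)^4}\frac{l^\mu}N=p^\mu V,\qquad
i\!\int\!\frac{d^4l}{(2\pi)^4}\frac{\bm l^2}{N(l^0+i0)}=\omega V+\frac J{4\pi^2}\equiv U,
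\]
with $V=-\ell/16\pi^2+{\rm const}$. The second integral follows from $\bm l^2=(l^0)^2-l^2$.

We multiply by the density matrix and average over the direction of $\bm p$. This gives
\[
-\frac{e^2\mu_p}{3M}\,\st\;\frac{\omega U-p^2V}{2\omega}.
\]
Adding the Hermitian conjugate and including the phase space,
\begin{equation}
F_p^{\rm virt}\simeq-\frac{2\alpha}{3\pi}\,p\,\big(\omega^2\ell-\omega py-\tfrac14m^2\ell\big).
\label{Mv}
\end{equation}

\emph{Real photons.} Let $\bm\epsilon$ be a real transverse polarization vector, and $\bm\epsilon'=\hat{\bm k}\times\bm\epsilon$. The emission factors of the electron and the proton are
\[
e\,\frac{2\bm p\cdot\bm\epsilon-k\,\ta\cdot(\bm\epsilon+i\bm\epsilon')}{2\,p\cdot k}
\qquad\text{and}\qquad\frac{ie\mu_p}{2M}\,\sg\cdot\bm\epsilon' .
\]
In their interference, the coefficient of $\st$ after angular averaging has the numerator $-Ek+\bm p\cdot\bm k=-p\cdot k$, which cancels the denominator. Summed over polarizations, the interference is $-(e^2\mu_p/3M)\,\st/2E$. Therefore
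\begin{equation}
F_p^{\rm real}=-\frac\alpha{3\pi}\int_m^\omega dE\,p_E(\omega-E)\simeq\frac\alpha{6\pi}m^2\omega y .
\label{Mr}
\end{equation}

\emph{The neutron moment.} Here the energy denominator of real emission changes sign, and $1/(l^0+i0)$ becomes $1/(-l^0+i0)$. The two propagators add up to $-2\pi i\,\delta(l^0)$. Apart from a power divergence this term changes only ${\rm Im}\,J$, which does not enter the rate. So $F_n=-F_p$ at this order, and Eqs.~(\ref{Mv}) and (\ref{Mr}) give
\begin{equation}
\boxed{F_p=-F_n=\frac\alpha\pi\Big[\big(\tfrac23\omega^3-\tfrac12m^2\omega\big)y-\big(\tfrac23p^3+\tfrac12m^2p\big)\ell\Big].}
\label{FM}
\end{equation}
The magnetic part of the bracket in Eq.~(\ref{rate}) is thus $-6(\lambda\mu_V+\lambda^2\mu_S)F_p$.

\section{Comparison with Known Limits}

\begin{enumerate}
\item \emph{Tree level.} Equation~(\ref{rate}) gives $-3\Delta/2M=-2.066\times10^{-3}$, or $-2.068\times10^{-3}$ with $m_p$ in place of $M$. The latter is the first-order recoil correction of Ref.~\cite{VCHP}.

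\item \emph{Coulomb terms.} Keep only $\pi\alpha\omega/p$ in $\delta_0$ and $\delta_m$, and only the threshold pole in $F_K$. Then $F_W=\pi\alpha m^2(m-\omega)$ and $F_K=-\pi\alpha m^3/2$, and Eq.~(\ref{rate}) gives
\[
-(6.93+0.87+0.46)\times10^{-5}\approx-8.25\times10^{-5}.
\]
Ref.~\cite{VCHP} integrates the three-body phase space and finds $-(7.03+1.22)\times10^{-5}$ for the same terms.

\item \emph{Mass logarithms.} The functions $F$ are inclusive and vanish at tree level, so at large $\omega$ they cannot contain $\ln m$ at order $m^0$ or $m^2$. Each of $y$, $L$ and $\ell$ contains $-\ln m$. In units of $\alpha/\pi$, the coefficients of $-\omega^3\ln m$ are $\frac43-\frac43$ in $F_W$, $\frac43+\frac23-2$ in $F_K$ and $\frac23-\frac23$ in $F_p$. The coefficients of $-m^2\omega\ln m$ are
\[
F_W:\ -2+4-\tfrac72+\tfrac32,\qquad F_K:\ -2+2+3-3,\qquad F_p:\ -\tfrac12+1-\tfrac12 .
\]
All six vanish.

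\item \emph{Heavy-light currents.} For one massless fermion and one Dirac fermion of mass $M$, the spectral functions at order $\alpha$ are known exactly \cite{HL}. With $z=M^2/s$, the terms of the relative correction which are singular at $z=1$ are
\[
\frac\alpha\pi\big[2\,{\rm Li}_2(z)+\ln z\ln(1-z)-\kappa\ln(1-z)\big].
\]
Here $\kappa=\frac52-z$ for the pseudoscalar current and $\kappa=(4+5z)/(4+2z)$ for the vector current. The coefficients of $(\alpha/\pi)(1-z)\ln(1-z)$ are then $0$ and $\frac43$.

Our result for these terms is $(F_K+\st\,F_p)/M\omega^2$ at $m=0$. Its logarithm is $(\alpha/\pi)(2+\frac23\st)(\omega/M)\ln\omega$. With $1-z\approx2\omega/M$, and $\st=-3$ or $1$, this gives the same two numbers.
\end{enumerate}

\section{The Result for $|V_{ud}|$}

We now set $m=1$, so that $\Delta=2.53099$, and define $\av f=\int_1^\Delta d\omega\,x^2f$. Table~\ref{tab:mom} lists the integrals needed. The first five are elementary. The other four were evaluated by hand with a six-point Gauss rule in $y$. That rule reproduces the elementary ones to a relative accuracy of $2\times10^{-4}$. Applied to Eq.~(\ref{d0}) at $\mu=\Delta$, it also reproduces the one-loop correction $28.80\times10^{-3}$ of Ref.~\cite{CHPV}.

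\begin{table}[ht]
\caption{Phase space integrals in units $m=1$.}
\label{tab:mom}
\centering
\smallskip
\begin{tabular}{c|ccccccccc}
\hline
$f$ & $p\omega$ & $p$ & $p^3$ & $\omega y$ & $\omega^3y$ & $pL$ & $p^3L$ & $\Psi$ & $\omega D$\\
\hline
$\av f$ & 1.6361 & 1.0700 & 1.5355 & 1.3855 & 3.537 & 0.763 & 1.529 & 2.073 & 16.57\\
\hline
\end{tabular}
\end{table}

In units of $\alpha/\pi$ we obtain
\[
\av{F_W}=-4.47+1.605\,\ell,\qquad\av{F_K}=3.02-6.281\,\ell,\qquad\av{F_p}=1.665-1.559\,\ell .
\]
With $\lambda=1.2764$, $\mu_V=4.706$ and $\mu_S=0.880$, the integral in Eq.~(\ref{rate}) changes the rate by
\begin{align}
\delta_F&=\frac mM\,\frac{c_W\av{F_W}+(1+3\lambda^2)\av{F_K}-6(\lambda\mu_V+\lambda^2\mu_S)\av{F_p}}{(1+3\lambda^2)\av{p\omega}}\nonumber\\
&=\Big(0.736\ln\frac\Lambda m-1.60\Big)\times10^{-5}.
\label{dF}
\end{align}
This correction is enhanced both by the magnetic moments and by a large logarithm.

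It remains to treat the contact terms, which compensate the dependence on $\Lambda$. The parts enhanced by $M/m_\pi$ are known \cite{pion}. One shifts $\mu_V$, and drops out of the total rate because $F_W$ vanishes at tree level. The other adds $(c_Tm/M)\,h^\dagger\psi_R^\dagger\,\st\,n\,\nu_L$ to $h^\dagger\psi_L^\dagger K\,n\,\nu_L$, with
\[
c_T=\frac\alpha{2\pi}\,\frac{\pi\lambda M}{3m_\pi}=0.0104 .
\]
It contributes $\delta w=-6\lambda c_T\,m^2p/M$, which is $-0.48\times10^{-5}$ of the rate.

The remaining contact terms have not been calculated, and here we must estimate. We set them to zero at $\Lambda=\sqrt{m_\pi M}=362$\,MeV and assign three errors:
\begin{itemize}
\item Varying $\Lambda$ from $m_\pi$ to $M$ gives $\pm0.7\times10^{-5}$.
\item The term $p\omega\Delta$ has no logarithm and is not probed by this variation. We allow it the same coefficient as $p^3\ell$, namely $18\,\alpha/\pi$, which gives $\pm1.0\times10^{-5}$.
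\item Higher orders in $\alpha$ in the functions $F$ should be a few per cent of the first, which gives $\pm0.2\times10^{-5}$.
\end{itemize}

\begin{table}[ht]
\caption{Contributions to $\delta_{\rm rr}$ at $\Lambda=362$\,MeV, in units of $10^{-5}$.}
\label{tab:res}
\centering
\smallskip
\begin{tabular}{lr}
\hline
Static correction times $-3\Delta/2M$ & $-6.03$\\
Weak current, $F_W$ & $+1.17$\\
Proton kinetic energy, $F_K$ & $-2.95$\\
Magnetic moments, $F_p$ and $F_n$ & $+5.02$\\
Pion-induced tensor coupling & $-0.48$\\
\hline
\end{tabular}
\end{table}

The contributions are collected in Table~\ref{tab:res}. Adding the errors in quadrature,
\begin{equation}
\delta_{\rm rr}=-3.3(1.2)\times10^{-5}.
\label{drr}
\end{equation}
This lies $4.5\times10^{-5}$ above the value of Ref.~\cite{VCHP}. The estimated error is a quarter of that in Ref.~\cite{CDMT}.

The value of Ref.~\cite{VCHP} also contains $+0.48\times10^{-5}$ attributed to the Coulomb correction of the pion pole. The pole itself is only $5\times10^{-6}$ of the rate, so its Coulomb correction should be near $2\times10^{-7}$, and we omit it. As in that reference, tree-level terms of order $1/M^2$, expected to be a few times $10^{-6}$, are not included.

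The long-distance sum in Eq.~(\ref{master}) becomes
\begin{equation}
\delta_{\rm static}+\delta_{\rm rec}+\delta_{\rm rr}=27.103(12)\times10^{-3},
\end{equation}
in place of $27.058\times10^{-3}$. The master formula is then
\begin{equation}
|V_{ud}|^2=\frac{5124.40(6)\,{\rm s}}{\tau_n(1+3\lambda^2)(1+\Delta_R)}
=\frac{4902.0(1.3)\,{\rm s}}{\tau_n(1+3\lambda^2)} .
\end{equation}
The first form may be used with any future value of $\Delta_R$.

With $\tau_n=877.82(30)$\,s \cite{UCN} and $\lambda=1.27641(56)$ \cite{PERKEO} we find $|V_{ud}|=0.97389(41)$. The new terms lower it by $2\times10^{-5}$. Our infrared-finite calculation thus does not support a shift as large as that of Ref.~\cite{CZ}. With $|V_{us}|=0.22431(85)$ \cite{PDG}, the first-row sum is $0.9988(9)$.

\section{The Future}

The correction found here is well below the present experimental errors, and $\Delta_R$ still dominates the theoretical error. It is, however, about 45 times the quoted uncertainty of the two-loop static correction, so it has to be included if that accuracy is to be used.

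Two tasks remain at this order. The contact terms (\ref{contact}) should be determined from dispersion relations or lattice QCD, which would replace our error estimate by a calculation. Also, we have held $\lambda$ fixed. Its extraction from the $\beta$-asymmetry has corrections of order $\alpha/M$ of its own, which we have not calculated and which may move $|V_{ud}|$ by a comparable amount.

\section{Summary}

The first-order recoil correction to the neutron decay rate has been reduced, to all orders in $\alpha$, to the factor $1-3\Delta/2M$, four static correlation functions and local terms. The four functions have been obtained in closed form at order $\alpha$. They contain a logarithmically enhanced magnetic contribution which the present master formula omits. Including them gives $\delta_{\rm rr}=-3.3(1.2)\times10^{-5}$ and shortens the predicted lifetime by $0.04$\,s.

\end{document}
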